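\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[skip=5pt,indent=0pt]{parskip}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\title[The maximizer of the Gaussian volume product]{Self-duality and uniqueness of the maximizer of the Gaussian volume product in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

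\begin{document}

\begin{abstract}
We determine the sets that maximize
\[
        \gamma_\sigma^n(K)\,\gamma_\sigma^n(K^\circ),
\]
with no symmetry or centering assumption, for every variance $\sigma^2$ and every sufficiently large dimension $n$. The maximizer is unique up to rotation and satisfies $K^\circ=-K$. For $\sigma^2\le\frac2{n+1}$ it is the Euclidean unit ball. For larger variances it is a body of revolution given by an explicit system of two ordinary differential equations, and after rescaling it tends to the Lorentz cone as $\sigma\to\infty$. This answers a question of Artstein-Avidan, Fradelizi and Wyczesany in all but finitely many dimensions. The uniqueness of self-dual maximizers is proved in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

For $\sigma>0$, write $\gamma_\sigma^n$ for the law of a centered Gaussian vector in $\R^n$ with covariance $\sigma^2I_n$. The polar of $K\subset\R^n$ is
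\[
        K^\circ=\{y\in\R^n:\ip xy\le1\text{ for every }x\in K\},
\]
and the Gaussian volume product of a measurable set $K$ is
\[
        G^n_\sigma(K)=\gamma_\sigma^n(K)\,\gamma_\sigma^n(K^\circ).
\]
Artstein-Avidan, Fradelizi and Wyczesany \cite{AFW} raised the following problem.

\begin{question}\label{q:main}
Given $n$ and $\sigma$, determine the sets on which $G^n_\sigma$ attains its maximum.
\end{question}

Passing from $K$ to $K^{\circ\circ}$ does not decrease $G^n_\sigma$. A \emph{maximizer} will therefore always be a closed convex set containing the origin.

For centrally symmetric sets the answer is the Euclidean unit ball $B_2^n$, as in the classical Blaschke--Santal\'o inequality. This was shown by Cordero-Erausquin \cite{CE}, who asked whether the same holds for all even log-concave measures. After work of Klartag \cite{Kl}, Fradelizi and Meyer \cite{FM}, and Milman and Yehudayoff \cite{MY}, among others, a positive answer was recently given in \cite{W}.

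Without symmetry the problem changes, because a cone has a Gaussian volume product that does not depend on $\sigma$, and it beats the ball once $\sigma$ is large. The case $n=1$ is solved in \cite{AFW}. In higher dimensions that paper proves the following. For a smooth convex body $K$ with the origin in its interior and for $x\in\partial K$, put
\[
        y=\nabla\big(\tfrac12\|\cdot\|_K^2\big)(x)\in\partial K^\circ,
        \qquad H=D^2\big(\tfrac12\|\cdot\|_K^2\big)(x).
\]

\begin{theoremA}[\cite{AFW}]
Let $n\ge2$ and $\sigma>0$. Maximizers of $G^n_\sigma$ exist. Each of them is a convex body with the origin in its interior, is a body of revolution about a line through the origin, has a $C^\infty$ boundary of positive curvature, and satisfies
\begin{equation}\label{eq:EL}
        \det H=\frac{\gamma_\sigma^n(K^\circ)}{\gamma_\sigma^n(K)}
        \exp\Big(-\frac{|x|^2-|y|^2}{2\sigma^2}\Big)\qquad\text{on }\partial K.
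\end{equation}
The ball $B_2^n$ is the only maximizer if $\sigma^2\le\frac1n$, and it is not a maximizer if $\sigma^2>\frac2{n+1}$.
\end{theoremA}

In \cite{AFW}, equation \eqref{eq:EL} is written for the support function $h$ of $K$. The two forms agree because $h(y/|y|)=1/|y|$ and $h^{n+1}\det(\nabla_S^2h+hI)=1/\det H$. That paper also shows that in the plane the disk is optimal up to $\sigma^2=\frac23$. It does not identify a maximizer for any $n\ge2$ and $\sigma^2>\frac2{n+1}$, and we know of no later work that does.

We show that the central symmetry lost in this range is replaced by a different symmetry. Call $K$ \emph{self-dual} if $K^\circ=-K$. Both $B_2^n$ and the Lorentz cone
\[
        \mathcal C_n=\{(t,x')\in\R\times\R^{n-1}:|x'|\le t\}
\]
are self-dual. Our main result answers Question \ref{q:main} in high dimension.

\begin{theorem}\label{thm:main}
There is $n_0$ such that, for all $n\ge n_0$ and all $\sigma>0$, the functional $G^n_\sigma$ has exactly one maximizer $K_\sigma$ up to rotation, and
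\[
        K_\sigma^\circ=-K_\sigma .
\]
If $\sigma^2\le\frac2{n+1}$, then $K_\sigma=B_2^n$. If $\sigma^2>\frac2{n+1}$, then $K_\sigma$ is obtained by rotating about the first axis the curve
\[
        \varphi\mapsto e^{g}\sqrt{\sec\delta}\,
        \Big(\cos\big(\varphi-\tfrac\delta2\big),\sin\big(\varphi-\tfrac\delta2\big)\Big),
        \qquad 0\le\varphi\le\pi,
\]
where $g(\frac\pi2)=0$, $\delta(0)=\delta(\pi)=0$, $\delta>0$ on $(0,\pi)$, and
\begin{equation}\label{eq:ODE}
        g'=-\tan\delta,\qquad
        \delta'=2\tanh\Big(ng-\frac{\sinh2g}{2\sigma^2\cos\delta}
        -\frac{n-2}2\log\frac{\sin(\varphi+\delta/2)}{\sin(\varphi-\delta/2)}\Big).
\end{equation}
Exactly one smooth, positively curved convex body arises in this way.
\end{theorem}

The theorem combines two statements with independent proofs. The first holds in every dimension. By a \emph{monotone solution} we mean a convex body of revolution about $\R e_1$, with the origin in its interior and a $C^\infty$ boundary of positive curvature, which satisfies \eqref{eq:EL} and whose radial function is a non-increasing function of the angle to $e_1$. We will see that every maximizer is a rotation of a monotone solution.

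\begin{theorem}\label{thm:unique}
Let $n\ge2$ and $\sigma>0$. Apart from $B_2^n$ there is at most one self-dual monotone solution, and there is none if $\sigma^2\le\frac2{n+1}$.
\end{theorem}

\begin{theorem}\label{thm:selfdual}
There is $n_0$ such that, for all $n\ge n_0$ and all $\sigma>0$, every maximizer of $G^n_\sigma$ is self-dual.
\end{theorem}

We also obtain the exponential order of the maximum and the limit shape.

\begin{theorem}\label{thm:asymptotics}
As $n\to\infty$, uniformly in $\sigma^2\ge\frac2{n+1}$,
\[
        \log\max G^n_\sigma=-n\log2+\sigma^{-2}+o(n).
\]
For fixed $n\ge n_0$, the bodies $K_\sigma/\sigma$, suitably rotated, converge to $\mathcal C_n$ in the local Hausdorff topology as $\sigma\to\infty$.
\end{theorem}

The number $n_0$ comes from a compactness argument and we have not estimated it. Whether maximizers are self-dual when $2\le n<n_0$ remains open. By Theorem \ref{thm:unique}, this is the only missing step in those dimensions.

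Several of our tools are classical. For Theorem \ref{thm:unique} we use the Lewy rotation, which turns the Monge--Amp\`ere operator into $\tr\artanh D^2U$ (see \cite{Warren}), and the scaling argument for positive solutions of sublinear equations (see \cite{BO}). The main work is to show that the equation is sublinear along its self-dual solutions. For Theorem \ref{thm:selfdual} we compare $K$ with $-K^\circ$ by monotone transport along the axis, in the spirit of Knothe \cite{Kn} and McCann \cite{Mc}. The transport is measured in the angle $\arctan t$, because in this variable the polarity constraint is concave.

\subsection*{Organization}
Section 2 shows that maximizers are monotone solutions. Theorem \ref{thm:unique} is proved in Section 3 and Theorem \ref{thm:selfdual} in Section 4. Section 5 deduces Theorems \ref{thm:main} and \ref{thm:asymptotics}. Throughout, $a=\sigma^{-2}$ and $\gamma=\gamma_\sigma^n$.

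\section{The structure of the maximizers along a meridian}

\subsection{The Euler--Lagrange equation}
Let $K$ be a smooth, positively curved body of revolution about $\R e_1$ with the origin in its interior. In a meridian half-plane write
\[
        x=(t,r)\in\partial K,\qquad y=(s,\rho)\in\partial K^\circ,
\]
where $r,\rho>0$ away from the two poles. Then $ts+r\rho=1$, the coordinates $t$ and $s$ increase together, and $\ip{dx}y=\ip x{dy}=0$ reads
\begin{equation}\label{eq:contact}
        s\,dt+\rho\,dr=0,\qquad t\,ds+r\,d\rho=0.
\end{equation}
On the orthogonal complement of the meridian plane, $H$ is multiplication by $\rho/r$. Its restriction $H_2$ to that plane maps $x$ to $y$ and $dx$ to $dy$. Hence
\begin{equation}\label{eq:det}
        \det H=\Big(\frac\rho r\Big)^{n-2}\det H_2,\qquad
        \det H_2=\frac{y\wedge dy}{x\wedge dx}=\frac{\rho\,ds}{r\,dt}.
\end{equation}

\subsection{Maximizers are monotone}
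We use two-point symmetrization; see \cite{AF,BS} for background.

\begin{proposition}\label{prop:monotone}
For $n\ge2$, every maximizer is a rotation of a monotone solution.
\end{proposition}

\begin{proof}
Let $K$ be a maximizer with axis $\R e_1$. Equation \eqref{eq:EL} is elliptic and analytic, so the radial function $\varrho$ of $K$ is real analytic \cite{Morrey}.

Let $\iota$ be the reflection in a hyperplane through the origin, with half-spaces $\Pi^\pm$. Let $K^+$ be the star body whose radial function is $\max(\varrho,\varrho\circ\iota)$ on $\Pi^+$ and $\min(\varrho,\varrho\circ\iota)$ on $\Pi^-$. Define $L^-$ from $L=K^\circ$ in the same way, with $\Pi^+$ and $\Pi^-$ exchanged. These operations preserve $\gamma$.

Take $x\in K^+$ and $y\in L^-$. One of $x,\iota x$ is in $K$, and one of $y,\iota y$ is in $L$. If $x\in\Pi^-$, both $x$ and $\iota x$ are in $K$, so $\ip xy\le1$. The case $y\in\Pi^+$ is the same. If $x\in\Pi^+$ and $y\in\Pi^-$, then $\ip xy=\ip{\iota x}{\iota y}\le\ip{\iota x}y=\ip x{\iota y}$, and again $\ip xy\le1$. Thus $L^-\subset(K^+)^\circ$. It follows that $(K^+)^{\circ\circ}$ is a maximizer with the same measure as $K^+$. So $K^+$ is itself a maximizer, and its radial function is $C^\infty$.

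Now regard $\varrho$ as an even function of the polar angle in a meridian plane. Replacing $K$ by $-K$ if necessary, assume $\int_0^{2\pi}\varrho\cos\alpha\,d\alpha\ge0$. Fix $\alpha_0\in(0,\pi)$ and put $\Delta(u)=\varrho(\alpha_0+u)-\varrho(\alpha_0-u)$. By the previous paragraph, $|\Delta|$ is $C^\infty$ on $(0,\pi)$. Since $\Delta$ is analytic, it does not change sign there. Moreover,
\[
        \int_0^\pi\Delta(u)\sin u\,du=-\sin\alpha_0\int_0^{2\pi}\varrho\cos\alpha\,d\alpha\le0.
\]
Hence $\Delta\le0$ on $(0,\pi)$, and $\varrho'(\alpha_0)\le0$.
\end{proof}

\section{Analyzing self-dual solutions}

In this section $n\ge2$, and $K\ne B_2^n$ is a self-dual monotone solution. In particular $\gamma(K)=\gamma(K^\circ)$, and $K$ is not a centered ball.

\subsection{The differential system}
Let $\alpha,\beta\in[0,\pi]$ be the angles that $x$ and $y$ make with $e_1$. Both increase along the meridian, and we use $\varphi=\frac12(\alpha+\beta)$ as the parameter. Put
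\[
        \delta=\beta-\alpha,\qquad g=\frac12\log\frac{|x|}{|y|},\qquad
        \xi=-\frac12\log\det H_2,\qquad \eta=\frac12\log\frac r\rho .
\]
We have $|x||y|\cos\delta=1$. By \eqref{eq:contact}, $(\log|x|)'=-\alpha'\tan\delta$ and $(\log|y|)'=\beta'\tan\delta$. Therefore $g'=-\tan\delta$, and monotonicity means that $\delta\ge0$. Since $\det H_2=|y|^2\beta'/(|x|^2\alpha')$,
\begin{equation}\label{eq:xieta}
        \xi=2g-\artanh\frac{\delta'}2,\qquad
        \eta=g-\frac12\log\frac{\sin\beta}{\sin\alpha}.
\end{equation}
By \eqref{eq:det}, equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:ELxi}
        \xi+(n-2)\eta=\frac a4\big(|x|^2-|y|^2\big)=\frac a2\sec\delta\,\sinh2g .
\end{equation}
This is the system \eqref{eq:ODE}. Self-duality says that $(x,y)\mapsto(-y,-x)$ permutes the pairs $(x,y)$, which gives
\begin{equation}\label{eq:sym}
        g(\pi-\varphi)=-g(\varphi),\qquad \delta(\pi-\varphi)=\delta(\varphi).
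\end{equation}

If $\delta$ vanished at a point of $(0,\pi)$, so would $\delta'$. By uniqueness for \eqref{eq:ODE}, $g$ would then be constant and $\delta\equiv0$, which is excluded. Hence $\delta>0$ on $(0,\pi)$ and $g>0$ on $[0,\frac\pi2)$.

\subsection{Two curvature estimates}

\begin{lemma}\label{lem:xi}
The function $\delta$ is non-decreasing on $[0,\frac\pi2]$. Equivalently, $\xi\le2g$ there.
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:ODE} at a point where $\delta'=0$. Using $2\sin\alpha\sin\beta=\cos\delta-\cos2\varphi$, we find $\delta''=2B\tan\delta$, where
\[
        B=-2+\sec\delta\,\Big[a\cosh2g+\frac{(n-2)\cos2\varphi}{1-\sec\delta\cos2\varphi}\Big].
\]
In the region $\sec\delta\cos2\varphi<1$, $g\ge0$, the bracket is non-decreasing in each of $\sec\delta$, $g$ and $\cos2\varphi$.

Suppose the lemma fails. Since $\delta(0)=0$ and \eqref{eq:sym} holds, $\delta$ has a local maximum at some $\varphi_1$ and a local minimum at some $\varphi_2$, with $0<\varphi_1<\varphi_2\le\frac\pi2$ and $\delta(\varphi_1)>\delta(\varphi_2)$. Then $B(\varphi_2)\ge0$, so the bracket is positive at $\varphi_2$. All of $\sec\delta$, $g$ and $\cos2\varphi$ are larger at $\varphi_1$ than at $\varphi_2$. Hence $B(\varphi_1)>B(\varphi_2)\ge0$, which is impossible at a local maximum.
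\end{proof}

\begin{lemma}\label{lem:eta}
If $n\ge3$, then $0\le\eta\le g$ on $(0,\frac\pi2)$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:xieta}, since $\sin\beta\ge\sin\alpha$. If $a\ge2$, then \eqref{eq:ELxi} and Lemma \ref{lem:xi} give $(n-2)\eta\ge(a-2)g\ge0$. So assume $a<2$.

We follow the meridian from $\varphi=\frac\pi2$ to $\varphi=0$. Along the way $t>0$, and $t,s$ increase. At the start, $\eta=0$ and $s<0$. By \eqref{eq:contact},
\[
        2r\rho\,d\eta=t\,ds-s\,dt,
\]
so $\eta>0$ from the start up to and including the point where $s=0$. At that point $(0,\rho)$ lies in $K^\circ$ and, by self-duality and rotation invariance, in $K$. Thus $\rho\le1$ there. Afterwards $\rho$ decreases, so $\rho\le1$ wherever $s>0$.

On the arc where $s>0$, put $\zeta=\frac12\log(t/s)$ and $\kappa=\zeta+\eta-\xi$. By \eqref{eq:det}, $t\,ds/(s\,dt)=e^{2\kappa}$. Hence $d\eta$ has the sign of $\kappa$, and $d\zeta$ has the opposite sign. As $\varphi\to0$ we have $\zeta\to g(0)$ and $\sin\beta/\sin\alpha\to\beta'(0)/\alpha'(0)$, so \eqref{eq:xieta} gives $\kappa\to0$.

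Consider a point of this arc at which $\eta\le0$. There $r\le\rho$ and $|x|>|y|$, so $\zeta>0$. By \eqref{eq:ELxi},
\[
        \kappa=\zeta(1-X)+\Big[(n-1)\eta+\frac a4(\rho^2-r^2)\Big],
        \qquad X=a\,ts\,\frac{\sinh2\zeta}{2\zeta}.
\]
The bracket equals $\frac12\int_r^\rho\big(au-\frac{n-1}u\big)du$. It is non-positive because $a\rho^2<2\le n-1$, and it vanishes when $\eta=0$. Consequently, at any point where $\eta\le0$ and $X\ge1$, we have
\begin{equation}\label{eq:trap}
        \kappa\le\zeta(1-X)\le0,\qquad d\eta\le0,\qquad d\zeta\ge0,\qquad dX>0.
\end{equation}

Suppose that $\eta<0$ at some point, and let $P$ be the last zero of $\eta$ before it. At $P$ we have $\kappa\le0$, and therefore $X\ge1$. Just after $P$ we then have $\eta<0$ and $X>1$. By \eqref{eq:trap} these two inequalities persist up to the pole, with $\zeta$ non-decreasing and $X$ increasing. So $\kappa$ stays below a negative constant near the pole. This contradicts $\kappa\to0$.
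\end{proof}

\subsection{The equation is sublinear}
Extend $y=\nabla(\frac12\|\cdot\|_K^2)(x)$ to all $x\ne0$, and put
\[
        z=\frac{x+y}2,\qquad w=\frac{x-y}2 .
\]
The map $x\mapsto z$ is a homogeneous diffeomorphism of $\R^n\setminus\{0\}$, being the gradient of a strongly convex function. The derivative of $w$ with respect to $z$ is the symmetric matrix $(I-H)(I+H)^{-1}$, which has norm less than $1$. Hence $w=\nabla U(z)$ for the $2$-homogeneous function
\[
        U(z)=\tfrac12\ip zw=\tfrac18\big(|x|^2-|y|^2\big).
\]
The function $U$ determines $K$, since $x=z+\nabla U(z)$ lies on $\partial K$ exactly when $|z|^2-|\nabla U(z)|^2=1$. Also $\tr\artanh D^2U=-\frac12\log\det H$. Thus \eqref{eq:EL} takes the form
\begin{equation}\label{eq:Lewy}
        \mathcal N[U]:=\tr\artanh D^2U-\frac{2aU}{1-|\nabla U|^2}=0
        \qquad\text{on }S^{n-1}.
\end{equation}
Here $\nabla$ and $D^2$ are Euclidean derivatives of the homogeneous function. The arc $0\le\varphi<\frac\pi2$ corresponds to the open hemisphere $S_+=\{z\in S^{n-1}:z_1>0\}$. So $U>0$ on $S_+$ and $U=0$ on $\partial S_+$.

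\begin{lemma}\label{lem:matrix}
Let $M=\left(\begin{smallmatrix}k&p\\p&l\end{smallmatrix}\right)$ with $\|M\|<1$ and $k>0$, and let $m^2=k^2+p^2$. Define $\xi(M)=\tr\artanh M$, and define $g(M)>0$ by $\tanh2g(M)=2k/(1+m^2)$. Assume that $\xi(M)\le2g(M)$. Then $\xi(\lambda M)\le2g(\lambda M)$ for all $0<\lambda\le1$, and
\begin{equation}\label{eq:matrix}
        \tr\big(M(I-M^2)^{-1}\big)\le\frac{1+m^2}{1-m^2}\,\xi(M),
\end{equation}
with strict inequality unless $\xi(M)=0$.
\end{lemma}

\begin{proof}
Write $\xi,g$ for $\xi(M),g(M)$. Since $\tanh\xi=(k+l)/(1+kl-p^2)$, the inequality $\xi\le2g$ is equivalent to
\[
        \frac lk\le1-\frac{4p^2}{1-k^2+p^2}.
\]
When $M$ is replaced by $\lambda M$, the left side is unchanged and the right side does not decrease. This proves the first claim.

For the second, let $z=(1-m^2)^{-1/2}(1,0)$, $x=(I+M)z$, $y=(I-M)z$ and $H_2=(I-M)(I+M)^{-1}$. Then $\ip xy=1$, $|x|/|y|=e^{2g}$, and
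\[
        \frac{1+m^2}{1-m^2}=\frac{|x|^2+|y|^2}2=|x||y|\cosh2g .
\]
From $H_2x=y$ and $\det H_2=e^{-2\xi}$ we get $H_2=y\otimes y+e^{-2\xi}x^\perp\otimes x^\perp$, where $x^\perp$ is $x$ rotated by a right angle. Hence the left side of \eqref{eq:matrix} equals
\[
        \tfrac14\big(\tr H_2^{-1}-\tr H_2\big)
        =\tfrac14(e^{2\xi}-1)\big(|y|^2+e^{-2\xi}|x|^2\big)
        =|x||y|\sinh\xi\,\cosh(2g-\xi).
\]
If $0<\xi\le2g$, then $\sinh\xi\cosh(2g-\xi)<\xi\cosh\xi\cosh(2g-\xi)\le\xi\cosh2g$. If $\xi<0$, then $\sinh\xi<\xi$ and $\cosh(2g-\xi)>\cosh2g$, which gives the same strict inequality.
\end{proof}

\begin{proposition}\label{prop:sublinear}
On $S_+$ we have $\mathcal N[\lambda U]>0$ for every $0<\lambda<1$, and $\Delta U>2aU$.
\end{proposition}

\begin{proof}
Fix $e\in S_+$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $D^2U(e)$, let $m=|\nabla U(e)|$, and set
\[
        E(\lambda)=\frac{1-\lambda^2m^2}{\lambda}\sum_i\artanh(\lambda\mu_i).
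\]
Then $E(0^+)=\Delta U(e)$, and $E(1)=2aU(e)>0$ by \eqref{eq:Lewy}. Moreover $\mathcal N[\lambda U](e)$ has the sign of $E(\lambda)-E(1)$. It therefore suffices to show that $E'\le0$ on $(0,1]$ and $E'(1)<0$. We compute
\begin{equation}\label{eq:Eprime}
        \frac{\lambda^2E'(\lambda)}{1-\lambda^2m^2}
        =\sum_i\Big(\frac{\lambda\mu_i}{1-\lambda^2\mu_i^2}
        -\frac{1+\lambda^2m^2}{1-\lambda^2m^2}\artanh(\lambda\mu_i)\Big).
\end{equation}

Let $M$ be the restriction of $D^2U(e)$ to the meridian plane, written in the basis $e,e^\perp$. By homogeneity $Me=\nabla U(e)$. So $k=2U(e)>0$, the two meanings of $m$ agree, and $\xi(M)=\xi$, $g(M)=g$. By Lemmas \ref{lem:xi} and \ref{lem:matrix}, the two eigenvalues of $M$ together make a non-positive contribution to \eqref{eq:Eprime}.

The other $n-2$ eigenvalues equal $\tanh\eta$. Since $\tanh2g\le2m/(1+m^2)$, Lemma \ref{lem:eta} shows that they lie in $[0,m]$; at $e=e_1$ this follows by continuity. For $0<\mu<1$ we have $\mu<(1+\mu^2)\artanh\mu$. So these eigenvalues also make a non-positive contribution.

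Finally, $\xi+(n-2)\eta>0$ by \eqref{eq:ELxi}. Hence at $\lambda=1$ at least one of the two contributions is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
On the sphere, $\Delta U=\Delta_SU+2nU$. Both $U$ and $z_1$ vanish on $\partial S_+$, and $\Delta_Sz_1=-(n-1)z_1$. Green's formula and Proposition \ref{prop:sublinear} give
\[
        (n+1)\int_{S_+}z_1U=\int_{S_+}z_1\Delta U>2a\int_{S_+}z_1U .
\]
So a self-dual monotone solution other than $B_2^n$ can exist only if $\sigma^2>\frac2{n+1}$.

Suppose there are two of them, with functions $U_0\ne U_1$. After exchanging them if necessary, the largest $\lambda\ge0$ with $\lambda U_1\le U_0$ on $S_+$ is less than $1$. Put $V=U_0-\lambda U_1\ge0$. The operator $\mathcal N$ is elliptic on the convex set of functions with $\|D^2U\|<1$. Linearizing it along the segment from $\lambda U_1$ to $U_0$, we obtain a uniformly elliptic operator $L$ on the sphere, with bounded coefficients, such that
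\[
        LV=\mathcal N[U_0]-\mathcal N[\lambda U_1]\le0\qquad\text{on }S_+.
\]
The inequality is strict if $\lambda>0$, and $V=U_0$ if $\lambda=0$, so $V\not\equiv0$. By the strong maximum principle and Hopf's lemma \cite[Section 3.2]{GT}, $V>0$ on $S_+$ and its inward normal derivative on $\partial S_+$ is positive. Thus $V\ge\eps U_1$ for some $\eps>0$, which contradicts the choice of $\lambda$.

So $U_0=U_1$ on $S_+$. By \eqref{eq:sym} both functions are odd, and the two bodies coincide.
\end{proof}

\section{Maximizers are self-dual in high dimension}

Let $K$ be a maximizer with axis $\R e_1$, let $\tilde K=-K^\circ$, and put $N=n-1$. We write
\[
        K=\{(t,x'):|x'|\le f(t)\},\qquad \tilde K=\{(t,x'):|x'|\le\tilde f(t)\},
\]
with $f$ and $\tilde f$ concave. Polarity means that
\begin{equation}\label{eq:constraint}
        f(t)\,\tilde f(\tilde t)\le1+t\tilde t
\end{equation}
for all $t$ and $\tilde t$ in the respective domains. Define
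\[
        \Phi(r)=\gamma_\sigma^{N}(rB_2^N),\qquad \varpi(r)=\frac{r\Phi'(r)}{\Phi(r)} .
\]
If $X$ has law $\gamma_\sigma^N$, an integration by parts gives
\begin{equation}\label{eq:varpi}
        \varpi(r)=N-\mathbb E\big[a|X|^2\ \big|\ |X|\le r\big].
\end{equation}
So $\varpi$ is strictly decreasing, $0<\varpi\le N$, and $\varpi(r)\ge N-ar^2$.

Under the normalized restriction of $\gamma$ to $K$, the first coordinate has density
\begin{equation}\label{eq:F}
        F(t)=\frac1{\gamma(K)}\sqrt{\frac a{2\pi}}\,e^{-at^2/2}\,\Phi(f(t)).
\end{equation}
Let $t(p)$, $0<p<1$, be its quantile function. From now on we regard
\[
        t,\qquad \vartheta=\arctan t,\qquad u=\log f(t),\qquad \varpi=\varpi(f(t)),\qquad F=F(t)
\]
as functions of $p$. A dot denotes $d/dp$, so that $\dot t=1/F$. A tilde marks the corresponding objects for $\tilde K$.

By Pr\'ekopa's theorem, $e^{at^2/2}F(t)$ is log-concave in $t$. The Bakry--Ledoux isoperimetric inequality \cite{BL}, applied to half-lines, then gives
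\begin{equation}\label{eq:BL}
        F\ge\sqrt a\,I(p).
\end{equation}
Here $I(p)$ is the standard Gaussian density evaluated at its $p$-quantile. The function $I$ is concave, symmetric about $\frac12$, and $I(p)/p\to\infty$ as $p\to0$.

\subsection{Comparing a maximizer with its dual}
Each pair $(x,y)$ of Section 2 determines quantiles $p,q$ through $t(p)=t$ and $\tilde t(q)=-s$. For such a pair, \eqref{eq:constraint} is an equality, and \eqref{eq:contact} gives
\begin{equation}\label{eq:slopes}
        \frac{f'}{f}(t(p))=\frac{\tilde t(q)}{1+t(p)\tilde t(q)},\qquad
        \frac{\tilde f'}{\tilde f}(\tilde t(q))=\frac{t(p)}{1+t(p)\tilde t(q)}.
\end{equation}
By \eqref{eq:det}, equation \eqref{eq:EL} reads
\[
        \frac{r^Ne^{-a|x|^2/2}\,dt}{\gamma(K)}=\frac{\rho^Ne^{-a|y|^2/2}\,ds}{\gamma(K^\circ)},
        \qquad\text{that is,}\qquad \varpi(p)\,|dp|=\tilde\varpi(q)\,|dq| .
\]
So there is a measure $\omega$ on $(0,1)^2$, carried by these pairs $(p,q)$, whose marginals are $\varpi\,dp$ and $\tilde\varpi\,dq$.

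\begin{proposition}\label{prop:comparison}
Put $D=\tilde\vartheta-\vartheta$ and $Q=a(1+t^2+t\tilde t+\tilde t^2)-2-\max(\varpi,\tilde\varpi)$, with all functions evaluated at the same quantile. Then
\begin{equation}\label{eq:comparison}
        \int_0^1\Big[(\varpi-\tilde\varpi)(\tilde u-u)
        +\frac{\dot D^2}{\dot\vartheta\,\dot{\tilde\vartheta}}+Q\,(\tilde t-t)D\Big]dp
        +\frac12\int\big(D(p)+D(q)\big)^2d\omega\le0 .
\end{equation}
The first term in the bracket is non-negative and vanishes only where $u=\tilde u$.
\end{proposition}

\begin{proof}
The last sentence holds because $\varpi$ is a strictly decreasing function of the radius. For $\omega$-almost every $(p,q)$,
\[
        u(p)+\tilde u(q)=\log\big(1+t(p)\tilde t(q)\big),\qquad
        \tilde u(p)+u(q)\le\log\big(1+\tilde t(p)t(q)\big).
\]
Let $\chi=\log\sec$, so that $\log(1+\tan\vartheta\tan\vartheta')=\log\cos(\vartheta-\vartheta')+\chi(\vartheta)+\chi(\vartheta')$. Put $\psi=\vartheta(p)-\tilde\vartheta(q)$. Then $\tilde\vartheta(p)-\vartheta(q)=\psi+D(p)+D(q)$. We subtract the two relations above and use $(\log\cos)''\le-1$. With $Z=\chi(\tilde\vartheta)-\chi(\vartheta)$, this gives
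\begin{equation}\label{eq:pointwise}
\begin{aligned}
        (\tilde u-u)(p)-(\tilde u-u)(q)
        \le{}&-\big(D(p)+D(q)\big)\tan\psi-\tfrac12\big(D(p)+D(q)\big)^2\\
        &+Z(p)-Z(q).
\end{aligned}
\end{equation}

We integrate \eqref{eq:pointwise} against $\omega$. The functions $u,\tilde u$ are integrable, by \eqref{eq:F} and the log-concavity of $F,\tilde F$. The left side gives $\int(\varpi-\tilde\varpi)(\tilde u-u)\,dp$.

By \eqref{eq:slopes}, $-\tan\psi=(1+t^2)f'/f-t$, evaluated at $p$. By \eqref{eq:F}, $\dot F=\varpi f'/f-at$. Since $1/\dot\vartheta=(1+t^2)F$, we obtain
\[
        -\varpi\tan\psi=\frac d{dp}\Big(\frac1{\dot\vartheta}\Big)+at(1+t^2)-2t-t\varpi .
\]
The right side is integrable because $F$ is bounded and concave in $p$. The function $D$ is bounded and $1/\dot\vartheta$ tends to $0$ at both ends, so integration by parts gives
\[
        -\int D(p)\tan\psi\,d\omega
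        =\int_0^1\Big[-\frac{\dot D}{\dot\vartheta}+\big(at(1+t^2)-2t-t\varpi\big)D\Big]dp .
\]
The integral converges absolutely, as $\dot D/\dot\vartheta\ge-1$. Exchanging the roles of $K$ and $\tilde K$ changes the sign of $\psi$, and we get in the same way
\[
        -\int D(q)\tan\psi\,d\omega
        =-\int_0^1\Big[-\frac{\dot D}{\dot{\tilde\vartheta}}
        +\big(a\tilde t(1+\tilde t^2)-2\tilde t-\tilde t\tilde\varpi\big)D\Big]dp .
\]
Adding these two identities and the contribution of $Z$, we find that the right side of \eqref{eq:pointwise}, without its quadratic term, integrates to
\[
        \int_0^1\Big[-\frac{\dot D^2}{\dot\vartheta\,\dot{\tilde\vartheta}}
        -\big(a(1+t^2+t\tilde t+\tilde t^2)-2\big)(\tilde t-t)D
        +\varpi\,(Z-tD)+\tilde\varpi\,(\tilde tD-Z)\Big]dp .
\]
Since $\chi$ is convex and $\chi'=\tan$, both $Z-tD$ and $\tilde tD-Z$ are non-negative. Their sum is $(\tilde t-t)D$. This proves \eqref{eq:comparison}.
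\end{proof}

The only term of \eqref{eq:comparison} that can be negative is the one containing $Q$. We will see that in high dimension $Q/N$ is asymptotically non-negative in the bulk, and that the tails are controlled by the term containing $\dot D$.

\subsection{Locating the mass of a maximizer}
For the rest of this section we consider a sequence of maximizers with $n\to\infty$ and $a\le n$. We set $b=a/N$ and assume that $b\to b_*\in[0,1]$. Replacing $K$ by $-K$ if necessary, we also assume $t(\frac12)\ge0$. Put
\[
        \tau=\sqrt b\,t,\qquad v=b\,f(t)^2,\qquad
        \tau_*=\sqrt{(\tfrac12-b_*)_+},\qquad v_*=\max(\tfrac12,b_*),
\]
and define $\tilde\tau,\tilde v$ in the same way. Note that $v_*=b_*+\tau_*^2$. Let $J(v)=v-1-\log v$ for $0<v\le1$, and $J(v)=0$ for $v\ge1$. We use the Chernoff bound and Cram\'er's theorem for the $\chi^2$ distribution \cite[Section 2.2]{DZ}:
\begin{equation}\label{eq:Cramer}
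        \Phi\big(\sqrt{v/b}\,\big)\le e^{-NJ(v)/2},\qquad
        \Phi\big(\sqrt{v/b}\,\big)=e^{-NJ(v)/2+o(N)},
\end{equation}
the second locally uniformly in $v>0$.

\begin{lemma}\label{lem:location}
We have $\frac1N\log\max G^n_\sigma\to-J(v_*)-\tau_*^2$. Moreover, locally uniformly in $p\in(0,1)$,
\[
        \tau,\tilde\tau\to\tau_*,\qquad v,\tilde v\to v_*,\qquad
        \frac\varpi N,\frac{\tilde\varpi}N\to1-v_*,\qquad \frac QN\to|1-2b_*| .
\]
\end{lemma}

\begin{proof}
Let $t_0\ge0$ satisfy $bt_0^2=(\frac12-b)_+$, and let $A=\{(t,x'):t\ge t_0,\ |x'|^2\le1+t_0^2\}$. Any two points of $A$ have scalar product at least $-1$, so $-A\subset A^\circ$. By \eqref{eq:Cramer} and the Gaussian tail estimate,
\begin{equation}\label{eq:lower}
        \tfrac1N\log G^n_\sigma(K)\ge\tfrac2N\log\gamma(A)=-J(v_*)-\tau_*^2+o(1).
\end{equation}

In the other direction, \eqref{eq:F}, \eqref{eq:BL} and \eqref{eq:Cramer} give, for every $p$,
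\[
        \gamma(K)\le\frac{e^{-N(J(v)+\tau^2)/2}}{\sqrt{2\pi}\,I(p)},
\]
and the same holds for $\tilde K$. Let $p$ and $q$ vary with $n$ in a compact subset of $(0,1)$. Evaluate $\tau,v$ at $p$ and $\tilde\tau,\tilde v$ at $q$. Then
\begin{equation}\label{eq:upper}
        J(v)+J(\tilde v)+\tau^2+\tilde\tau^2\le-\tfrac2N\log G^n_\sigma(K)+o(1)
        \le2\big(J(v_*)+\tau_*^2\big)+o(1).
\end{equation}
Also $\sqrt{v\tilde v}\le b+\tau\tilde\tau$ by \eqref{eq:constraint}. So $(v,\tilde v,\tau,\tilde\tau)$ stays in a compact subset of $(0,\infty)^2\times\R^2$.

The function $s\mapsto J(e^s)$ is convex and non-increasing, and it is strictly convex for $s<0$. Hence any limit point satisfies
\[
        J(v)+J(\tilde v)+\tau^2+\tilde\tau^2
        \ge2\big[J(b_*+\tau\tilde\tau)+|\tau\tilde\tau|\big]+\big(|\tau|-|\tilde\tau|\big)^2 .
\]
The function $c\mapsto J(b_*+c)+|c|$ on $(-b_*,\infty)$ has its only minimum at $c=\tau_*^2$. So equality holds throughout in the limit of \eqref{eq:upper}. This proves the first claim, and it forces $\tau=\tilde\tau=\pm\tau_*$ and $v=\tilde v=v_*$ at every limit point. Since $p$ and $q$ were arbitrary and $t(\frac12)\ge0$, the sign is $+$.

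By \eqref{eq:Cramer}, conditionally on $a|X|^2\le Nv$, the variable $a|X|^2/N$ concentrates at $\min(v,1)$. With \eqref{eq:varpi}, this gives the limits of $\varpi/N$ and $\tilde\varpi/N$. Finally,
\[
        Q/N\to b_*+3\tau_*^2-(1-v_*)=|1-2b_*| . \qedhere
\]
\end{proof}

Write $\bar p=\min(p,1-p)$ and $h_N(p)=\min\big(I(p)/\bar p,\sqrt N\big)$.

\begin{lemma}\label{lem:tails}
For all large $n$ in the sequence and all $p\in(0,1)$,
\[
        F\sqrt{1+t^2}\ge\tfrac1{10}\sqrt N\,\bar p\,h_N(p).
\]
The same bound holds for $\tilde K$.
\end{lemma}

\begin{proof}
Put $\mu=\sqrt{b+\tau^2}=\sqrt{b(1+t^2)}$. If $\mu\ge\frac14$, the claim follows from \eqref{eq:BL}.

Suppose $\mu<\frac14$. This can happen for infinitely many $n$ only if $b_*\le\frac1{16}$. By Lemma \ref{lem:location}, for large $n$ the numbers $\tau(\frac12),\tilde\tau(\frac12)$ then lie in $[0.6,0.71]$, and $\sqrt{v(1/2)},\sqrt{\tilde v(1/2)}$ are at least $0.7$. In particular $p<\frac12$.

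Regard $\hat f=\sqrt b\,f$ as a concave function of $\tau$. Applying \eqref{eq:constraint} with the median of $\tilde K$, and using $b\le\mu^2\le\mu/4$, we get
\[
        \hat f(\tau)\le\frac{b+0.71|\tau|}{0.7}\le1.4\mu\le0.35 .
\]
By concavity, $\hat f'(\tau)\ge(0.7-0.35)/(0.71+0.25)\ge0.35$, so $\hat f'/\hat f\ge1/(4\mu)$. Also $\varpi\ge N(1-\hat f^2)\ge0.8N$. Therefore
\[
        \frac{d\log F}{d\tau}=\varpi\frac{\hat f'}{\hat f}-N\tau
        \ge N\Big(\frac{0.2}\mu-\mu\Big)\ge\frac N{10\mu}.
\]
Log-concavity of $F$ gives $F/p\ge d\log F/dt=\sqrt b\,d\log F/d\tau$. Hence $F\sqrt{1+t^2}\ge Np/10$, and the claim follows since $h_N\le\sqrt N$. The argument for $\tilde K$ is identical.
\end{proof}

\subsection{Self-duality}

\begin{proof}[Proof of Theorem \ref{thm:selfdual}]
Suppose the theorem is false. Then there is a sequence of maximizers with $n\to\infty$, none of which is self-dual. By Theorem A we have $a\le n$ along it, and we may pass to a subsequence as in Section 4.2.

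If $D\equiv0$, then \eqref{eq:comparison} gives $u=\tilde u$ in addition to $t=\tilde t$, and so $K=\tilde K$. Hence $D\not\equiv0$. Let
\[
        S=\sqrt{(1+t^2)(1+\tilde t^2)},\qquad Y=c\sqrt S\,D,
\]
with $c>0$ chosen so that $\int_0^1Y^2dp=1$. For each $n$ the function $Y$ is bounded and smooth.

We rewrite \eqref{eq:comparison} in terms of $Y$. By Lemma \ref{lem:tails},
\[
        \frac1{\dot\vartheta\,\dot{\tilde\vartheta}}\ge\frac N{100}\,\bar p^{\,2}h_N^2\,S,\qquad
        \Big|\frac{\dot S}{2S}\Big|
        \le\frac1{2F\sqrt{1+t^2}}+\frac1{2\tilde F\sqrt{1+\tilde t^2}}
        \le\frac{10}{\sqrt N\,\bar p\,h_N}.
\]
Since $c\sqrt S\,\dot D=\dot Y-Y\dot S/(2S)$, it follows that
\[
        \frac{c^2\dot D^2}{\dot\vartheta\,\dot{\tilde\vartheta}}
        \ge\frac N{200}\,\bar p^{\,2}h_N^2\,\dot Y^2-Y^2 .
\]
Moreover $\tilde t-t=S\sin D$. Multiplying \eqref{eq:comparison} by $c^2/N$, we obtain
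\begin{equation}\label{eq:final}
        \frac{\mathcal E}{200}+\int_0^1WY^2\,dp
        +\frac1{2N}\int\Big(\frac{Y(p)}{\sqrt{S(p)}}+\frac{Y(q)}{\sqrt{S(q)}}\Big)^2d\omega\le0,
\end{equation}
where
\[
        \mathcal E=\int_0^1\bar p^{\,2}h_N^2\,\dot Y^2\,dp,\qquad
        W=\frac1N\Big(Q\,\frac{\sin D}D-1\Big).
\]
We have $Q\ge-N-2$ and $|D|<\pi$, so $W\ge-2$ for $N\ge3$. By Lemma \ref{lem:location}, $D\to0$ locally uniformly, because $\vartheta=\arctan(\tau/\sqrt b)$ has $\tau$-derivative $\sqrt b/(b+\tau^2)$ and $b_*+\tau_*^2\ge\frac12$. Thus $W\to|1-2b_*|$ locally uniformly.

Inequality \eqref{eq:final} gives $\mathcal E\le400$. So $Y$ is bounded in $H^1_{\rm loc}(0,1)$, and a subsequence converges locally uniformly to some $Y_\infty$.

We claim that no mass of $Y^2$ escapes to the endpoints. Fix $\eps\in(0,\frac12)$, and let $n$ be so large that $\sqrt N\ge I(\eps)/\eps$. Then $h_N\ge I(\eps)/\eps$ on $(0,\eps]$, and $ph_N=I$ on $[\eps,\frac12]$. Hardy's inequality $\int_0^\eps(Y-Y(\eps))^2dp\le4\int_0^\eps p^2\dot Y^2dp$ and the Cauchy--Schwarz inequality give
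\[
        \int_0^\eps Y^2dp\le\frac{8\eps^2}{I(\eps)^2}\,\mathcal E+4\eps\,Y(\tfrac12)^2
        +4\,\mathcal E\,\eps\int_\eps^{1/2}\frac{dp}{I(p)^2}.
\]
Since $I(p)/p\to\infty$, the right side is small when $\eps$ is small, uniformly in large $n$. The same estimate holds near $p=1$, and the claim follows. Consequently
\[
        \int_0^1Y_\infty^2\,dp=1,\qquad \liminf\int_0^1WY^2\,dp\ge|1-2b_*| .
\]

Now \eqref{eq:final} forces $b_*=\frac12$, $\mathcal E\to0$, and the convergence of its last term to $0$. So $Y_\infty$ is the constant $1$ or $-1$. As $b_*=\frac12$, Lemma \ref{lem:location} gives $S\to1$ and $\varpi/N\to\frac12$ locally uniformly. Both marginals of $\omega$ have density at most $N$. Hence, for $\eps=\frac1{20}$,
\[
        \frac1N\,\omega\big([\eps,1-\eps]^2\big)
        \ge\frac1N\int_\eps^{1-\eps}\varpi\,dp-2\eps\longrightarrow\frac12-3\eps>0 .
\]
On this square the integrand in the last term of \eqref{eq:final} tends uniformly to $4$. That term therefore stays bounded away from $0$, which is a contradiction.
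\end{proof}

\section{From the ball to the Lorentz cone}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge n_0$. By Theorem A, Proposition \ref{prop:monotone} and Theorem \ref{thm:selfdual}, maximizers exist and each is a rotation of a self-dual monotone solution. If $\sigma^2\le\frac2{n+1}$, Theorem \ref{thm:unique} leaves only $B_2^n$. If $\sigma^2>\frac2{n+1}$, Theorem A excludes the ball, and Theorem \ref{thm:unique} leaves exactly one body. By Section 3.1 its meridian has the stated form.

Conversely, suppose that a solution of \eqref{eq:ODE} with the stated conditions describes a smooth, positively curved convex body $K$. Its polar has the meridian $e^{-g}\sqrt{\sec\delta}\,(\cos(\varphi+\frac\delta2),\sin(\varphi+\frac\delta2))$, because $g'=-\tan\delta$ gives \eqref{eq:contact}. The system is invariant under $(\varphi,g,\delta)\mapsto(\pi-\varphi,-g,\delta)$ and $g(\frac\pi2)=0$, so \eqref{eq:sym} holds and $K$ is self-dual. Then \eqref{eq:ODE} is equivalent to \eqref{eq:EL}. As $\delta>0$, the body $K$ is a monotone solution other than the ball, and it is unique by Theorem \ref{thm:unique}.
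\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotics}]
If $\sigma^2\ge\frac2{n+1}$, every limit point $b_*$ of $b$ is at most $\frac12$. Then $J(v_*)+\tau_*^2=\log2-b_*$, and the first statement follows from Lemma \ref{lem:location}.

For the second, fix $n\ge n_0$ and give all $K_\sigma$ the axis $\R e_1$. Closed convex sets containing the origin form a compact space in the local Hausdorff topology, and $\gamma_1^n$ is continuous on it \cite[Section 3.1]{AFW}. Let $L$ be a limit point of $K_\sigma/\sigma$ as $\sigma\to\infty$.

By self-duality, any two points of $K_\sigma/\sigma$ have scalar product at least $-\sigma^{-2}$. So any two points of $L$ have non-negative scalar product. Since $L$ is a convex set of revolution, it is contained in $\mathcal C_n$ or in $-\mathcal C_n$. On the other hand,
\[
        \gamma_1^n(K_\sigma/\sigma)^2=G^n_\sigma(K_\sigma)\ge G^n_\sigma(\mathcal C_n)=\gamma_1^n(\mathcal C_n)^2 .
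\]
Hence $L=\pm\mathcal C_n$. When the $K_\sigma$ are monotone solutions, at least half of their mass lies in $\{t\ge0\}$, and so $L=\mathcal C_n$.
\end{proof}

\begin{remark}
Proposition \ref{prop:comparison} holds in every dimension. High dimension is used only to bound $Q$ from below and to control the tails. We expect maximizers to be self-dual for all $n\ge2$, as they are for $n=1$ by \cite{AFW}. Theorem \ref{thm:main} would then hold with $n_0=2$.
\end{remark}

\end{document}
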